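\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dist}{\operatorname{dist}}

\title{Minimal red--blue matchings of Poisson processes are perfect in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider matchings between red and blue points in $\R^d$ that cannot be
improved by changing finitely many edges. A change is an improvement if it
matches more points, or if it matches as many and lowers a cost built from the
$\gamma$th powers of the edge lengths. The points are independent Poisson
processes of equal intensity. The matching is arbitrary and need not be
translation invariant. We show that for every $d$ and every
$\gamma\in[-\infty,\infty]$, almost surely no such matching leaves a point
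unmatched. Holroyd, Janson and W\"astlund \cite{HJW} proved this for $d=1$ and
left higher dimensions open. Our method is to combine the Busemann functions of
all minimal matchings into one stationary object and apply the ergodic theorem
to it.
\end{abstract}

\section{Minimal Matchings}

This paper treats optimal matchings of two infinite sets of points by attaching
a system of first passage times to each matching. Translation invariant
matchings of Poisson processes were studied systematically in \cite{HPPS}.
Matchings that locally minimize length were introduced by Holroyd \cite{Ho}. We
use the more general framework of Holroyd, Janson and W\"astlund \cite{HJW}.

Let $R$ and $B$ be disjoint locally finite subsets of $\R^d$. We call their
points red and blue. A {\bf matching} $M$ is a set of red--blue pairs, called
edges, in which no point appears twice. We write $M(x)$ for the partner of a
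matched point $x$. The matching is {\bf perfect} if every point has a partner.

A {\bf cost function} is a strictly increasing $f:(0,\infty)\to\R$. It gives the
edge $(r,b)$ the cost $c(r,b)=f(|r-b|)$. The main examples are
$$f_\gamma(t)=\begin{cases}
t^\gamma & \mbox{if $\gamma>0$,}\\
\log t & \mbox{if $\gamma=0$,}\\
-t^\gamma & \mbox{if $\gamma<0$.}
\end{cases}$$
A matching of finite sets is {\bf minimal} if it has as many edges as possible
and, subject to this, the least total cost.

There are also two limiting cases. For $\gamma=\infty$ we list the edge lengths
in decreasing order and minimize this list lexicographically in place of the
total cost. For $\gamma=-\infty$ we do the same with the increasing list. On a
given finite set of points, the rule $\gamma=\infty$ compares matchings of equal
size exactly as $f_\gamma$ does for all large $\gamma$. The rule
$\gamma=-\infty$ is related to very negative $\gamma$ in the same way. By a
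{\bf cost rule} we mean a cost function or one of these two limiting cases.

Now let $R$ and $B$ be infinite. Call a finite set of points {\bf compatible}
with $M$ if it contains the partner of each of its matched points. We say that
$M$ is {\bf minimal} if its restriction to every compatible set is minimal. When
the cost rule is given by $\gamma\in[-\infty,\infty]$ we say that $M$ is
{\bf $\gamma$-minimal}.

For independent Poisson processes of equal intensity, translation invariant
$\gamma$-minimal matchings exist when $d\geq3$ and $\gamma<\infty$, and when
$d=2$ and $\gamma<1$ \cite{Ho,HJW}. Huesmann, Mattesini and Otto proved that
there are none when $d=2$ and $1<\gamma<\infty$ \cite{HMO}. When $d=1$ and
$\gamma>1$ there are infinitely many $\gamma$-minimal matchings, but there is no
invariant way to choose one \cite{HJW}. So invariant matchings are only part of
the picture. Angel and Gadhiwala have recently studied costs that also depend on
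the direction of an edge \cite{AG}.

Next we describe the point processes that we allow. Let $D_L$ be the closed ball
of radius $L$ about the origin. A pair $(R,B)$ of disjoint simple point
processes is {\bf good} if
\begin{enumerate}
\item it is stationary and ergodic under the translations of $\R^d$,
\item $R$ and $B$ have intensities $\lambda_R,\lambda_B\in(0,\infty)$, and
\item for every $L$ the law of $(R,B\setminus D_L)$ is absolutely continuous
with respect to the law of $(R,B)$. \label{del}
\end{enumerate}
Condition \ref{del} is a form of finite energy, known as deletion tolerance
\cite{HS}. Two independent Poisson processes are good, since for them the law in
condition \ref{del} is obtained by conditioning on $B\cap D_L=\emptyset$.

The only outside result that we use is the spatial ergodic theorem (see
\cite{DV}). It says that if $\Pi$ is a stationary ergodic point process of
finite intensity $\lambda$, then a.s.\ for every box $Q$ with rational corners
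\begin{equation}\label{erg}
\lim_{t\to\infty}t^{-d}\,\#(\Pi\cap tQ)=\lambda\operatorname{vol}(Q).
\end{equation}
This is usually stated for increasing families of boxes. The general case
follows by inclusion--exclusion from boxes with a corner at the origin.

\section{Unmatched Points}

A minimal matching cannot have unmatched points of both colors, because two such
points could be joined. The definition does allow unmatched points of one color.
If the intensities are equal and the matching is translation invariant, then
mass transport rules these out. But this argument says nothing about other
matchings, where a single unmatched point might be supported by a suitable
choice of edges far away.

This can happen for ergodic processes. Let $R$ be a uniformly shifted copy of
$\Z^d$ and let $B=R+(\frac12,0,\dots,0)$. Choose a red point $z$. On the line
through $z$ in the first coordinate direction, match each blue point to the
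neighboring red point farther from $z$. On the parallel lines match each blue
point to the red point on its left. Every edge has the least possible length, so
the matching is minimal for every cost rule, and $z$ is unmatched. This pair
fails only condition \ref{del}.

Our main result determines when unmatched points are possible for a good pair.

\begin{thm}\label{main}
Let $(R,B)$ be good and fix a cost rule. If $\lambda_R\leq\lambda_B$ then a.s.\
no minimal matching has an unmatched red point. If $\lambda_R>\lambda_B$ then
a.s.\ some minimal matching has an unmatched red point.
\end{thm}

For Poisson processes we can apply this to each color in turn.

\begin{cor}\label{poisson}
Let $R$ and $B$ be independent Poisson processes of equal intensity in $\R^d$.
For every $d\geq1$ and every $\gamma\in[-\infty,\infty]$, a.s.\ every
$\gamma$-minimal matching of $R$ and $B$ is perfect.
\end{cor}

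This answers a question of Holroyd, Janson and W\"astlund \cite{HJW}, who proved
the case $d=1$. For $d\geq2$ the conclusion was known for invariant matchings,
and for $\gamma=-\infty$, where the only minimal matching is the stable one
\cite{HPPS}. The $1^+$-minimal and $1^-$-minimal matchings of \cite{HJW} are
$1$-minimal, so they are covered as well. Our exceptional null set may depend on
$\gamma$. The corresponding question for one-color matchings is not addressed
here.

We also prove a stronger statement, which needs the passage times mentioned
above. Fix a cost function and a minimal matching $M$. A {\bf path} is a
sequence of red points $r_0,r_1,\dots,r_k$ with $k\geq 0$ in which
$r_1,\dots,r_k$ are matched. With $b_i=M(r_i)$, its {\bf time} is
$$\sum_{i=1}^k\big(c(r_{i-1},b_i)-c(r_i,b_i)\big).$$
If the $r_i$ are distinct, this is the change in cost when each $b_i$ gives up
$r_i$ and takes $r_{i-1}$. The {\bf passage time} $\tau(r,r')$ is the infimum of
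the times of the paths from $r$ to $r'$. It can be negative.

When $M$ is perfect, a {\bf Busemann function} for $M$ is a function $h:R\to\R$
such that
$$h(r')-h(r)\leq\tau(r,r')\quad\mbox{for all }r,r'\in R.$$
Examples are $\tau(z,\cdot)$ and all limits of
$\tau(z_n,\cdot)-\tau(z_n,r_0)$. In optimal transport such functions are called
Kantorovich potentials, and their construction from paths goes back to
Rockafellar \cite{Ro}.

\begin{thm}\label{liouville}
Let $(R,B)$ be good with $\lambda_R\leq\lambda_B$ and fix a cost function $f$.
Then a.s., for every minimal matching that matches all blue points and every
$z\in R$,
$$\inf_{r\in R}\tau(z,r)<0.$$
If $f=f_\gamma$ with $0\leq\gamma<\infty$ then this infimum is $-\infty$.
\end{thm}

Thus no Busemann function attains a minimum, and for $0\leq\gamma<\infty$ none
is bounded below. Finally, for concave costs perfectness implies that no
boundary condition can send the partner of a given point to infinity.

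\begin{cor}\label{compact}
Let $R$ and $B$ be independent Poisson processes of equal intensity in $\R^d$
and let $-\infty<\gamma<1$. The following holds a.s. Let $R_n\subset R$ and
$B_n\subset B$ be any sets such that each point lies in $R_n\cup B_n$ for all
large $n$, and let $M_n$ be a $\gamma$-minimal matching of $R_n$ and $B_n$. Then
there is a perfect $\gamma$-minimal matching $M$ of $R$ and $B$, and a
subsequence along which $M_n(x)=M(x)$ eventually for every $x$. In particular
each point has only finitely many possible partners in $\gamma$-minimal
matchings.
\end{cor}

\section{Outline}

Our plan comes from Hoffman's proof of coexistence in the Richardson model
\cite{H}. He supposes that the Busemann function of first passage percolation
does not depend on the geodesic used to define it. That makes it stationary, and
the ergodic theorem then gives a sublinear bound which cannot hold. A finite
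energy modification completes his proof.

In our setting an unmatched red point $z$ gives a function $\tau(z,\cdot)$ which
is nonnegative and vanishes at $z$ (Lemma \ref{passage}). This function depends
on the matching, and there may be uncountably many matchings. We remove the
dependence by letting the matchings compete. Each one spreads from its own
source $z$ with its own passage times, and each blue point takes the partner
offered by the matching that reaches it first. Lemma \ref{compete} shows that no
red point is taken twice. This is a version of the lattice property of prices in
the assignment game of Shapley and Shubik \cite{SS}.

So all the possible sources can be used together. They form a set $Z$ which is
determined by $(R,B)$ and is therefore stationary. Any finite set of blue points
can be matched so that no blue point travels farther than its distance to $Z$
(Lemma \ref{anchors}). If $Z$ is not empty, then the ergodic theorem makes this
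distance sublinear (Lemma \ref{sublinear}). Hence only finitely many blue points
can reach a given red point. In Lemma \ref{empty} we delete them. This produces
a positive density of red points that no blue point can reach, and a count gives
a contradiction. Passing to an extremal solution to gain stationarity is also
familiar from sandpile models; see \cite{LMPU}.

Theorem \ref{liouville} and the first half of Theorem \ref{main} follow from
Lemma \ref{empty}. The second half of Theorem \ref{main} needs one more exchange
argument, which is Lemma \ref{exchange}.

\section{Proof}

The first three lemmas are deterministic. We begin with the basic properties of
the passage times.

\begin{lemma}\label{passage}
Let $M$ be minimal for a cost function and let $z$ be red. Then $\tau(z,z)=0$
and $\tau(z,r)$ is finite for every matched $r$. If $b$ is a matched blue point,
and $r$ is a matched red point or $r=z$, then
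\begin{equation}\label{triangle}
c(M(b),b)+\tau(z,M(b))\leq c(r,b)+\tau(z,r).
\end{equation}
If $z$ is unmatched then every path from $z$ has nonnegative time.
\end{lemma}

\begin{proof}
Consider a closed path $r_0,\dots,r_k=r_0$ with $r_1,\dots,r_k$ distinct. Its
time is the change in cost under a cyclic rematching of $k$ edges, so it is
nonnegative. Every closed path splits into paths of this kind. Thus all closed
paths have nonnegative time and $\tau(z,z)=0$.

Suppose that $z$ is unmatched. Erasing loops does not increase the time of a
path, so consider a path $z,r_1,\dots,r_k$ of distinct points. It describes
another matching with $k$ edges on the compatible set
$\{z,r_1,\dots,r_k,b_1,\dots,b_k\}$. By minimality its time is nonnegative.

If $z$ is matched, then any path from $z$ to $r$ can be closed by one more step.
This bounds $\tau(z,r)$ from below. In both cases the path $z,r$ bounds it from
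above. We get (\ref{triangle}) by appending $M(b)$ to a path from $z$ to $r$.
\end{proof}

Next we record the finite part of this information that we need. Fix a cost
function, a finite set $S\subset B$, a red point $z$ and $K\geq0$. An
{\bf $(S,z,K)$-witness} consists of an injection $m:S\to R$ and a function
$h:m(S)\to[0,\infty)$ such that for every $b\in S$
\begin{align}
c(m(b),b)+h(m(b))&\leq c(r,b)+h(r)\quad\mbox{for all }r\in m(S),\label{w1}\\
c(m(b),b)+h(m(b))&\leq c(z,b)+K.\label{w2}
\end{align}
Suppose that a minimal matching $M$ matches all of $S$ and that
$\tau(z,\cdot)\geq-K$. Then by Lemma \ref{passage} we get a witness by taking
\begin{equation}\label{make}
m=M|_S\quad\mbox{and}\quad h=\tau(z,\cdot)+K.
\end{equation}

Now we let several witnesses compete.

\begin{lemma}\label{compete}
Suppose that there is an $(S,z_i,K)$-witness for each $i=1,\dots,k$. Then there
is an injection $m:S\to R$ such that
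$$c(m(b),b)\leq c(z_i,b)+K\quad\mbox{for all $b\in S$ and all $i$.}$$
\end{lemma}

\begin{proof}
Let $(m_i,h_i)$ be the witnesses and set $h_i=\infty$ off $m_i(S)$. By
(\ref{w1}) we can define
$$T_i(b)=c(m_i(b),b)+h_i(m_i(b))=\min_{r\in R}\big(c(r,b)+h_i(r)\big).$$
Let $i(b)$ be the least index that minimizes $T_i(b)$, and put
$m(b)=m_{i(b)}(b)$.

Write $r=m(b)$. For every $j$ we have
$$c(r,b)+h_{i(b)}(r)=T_{i(b)}(b)\leq T_j(b)\leq c(r,b)+h_j(r),$$
and the first inequality is strict if $j<i(b)$. So $i(b)$ is the least index
that minimizes $h_j(r)$, and this depends only on $r$. Therefore $m(b)=m(b')$
implies $i(b)=i(b')$. Since $m_{i(b)}$ is injective, it follows that $b=b'$.

Finally $h_{i(b)}\geq0$ and (\ref{w2}) give
$c(m(b),b)\leq T_{i(b)}(b)\leq T_i(b)\leq c(z_i,b)+K$.
\end{proof}

We now define the sets of sources, without reference to any infinite matching.
For a cost rule, say that a red point $z$ is {\bf $S$-free} if some injection
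$m:S\to R\setminus\{z\}$ is a minimal matching of $m(S)\cup\{z\}$ and $S$.
Restricting $m$ shows that $z$ is then $S'$-free for every $S'\subset S$. Let
$$Z=\{z\in R:\ z\mbox{ is $S$-free for every finite }S\subset B\}.$$
For a cost function and $K\geq0$ let
$$Y_K=\{z\in R:\ \mbox{there is an $(S,z,K)$-witness for every finite }
S\subset B\}.$$

We call a set $A=A(R,B)\subset R$ an {\bf anchor} if
\begin{enumerate}
\item[(a)] it is a Borel function of $(R,B)$ that commutes with translations,
\item[(b)] $A(R,B')\supset A(R,B)$ whenever $B'\subset B$, and
\item[(c)] there is a constant $C$ such that, whenever $A\neq\emptyset$, each
finite $S\subset B$ has an injection $m:S\to R$ with
$$|m(b)-b|\leq C\big(\dist(b,A)+1\big)\quad\mbox{for all }b\in S.$$
\end{enumerate}

\begin{lemma}\label{anchors}
The set $Z$ is an anchor for every cost rule, and $Y_0$ is an anchor for every
cost function. If $f=f_\gamma$ with $0\leq\gamma<\infty$ then $Y_K$ is an anchor
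for every $K$.
\end{lemma}

\begin{proof}
There are countably many choices of $S$ and $m$. For each choice, the condition
in the definition is either a comparison of finitely many matchings or the
solvability of a finite system of linear inequalities. This gives (a). Property
(b) holds because deleting blue points only removes conditions.

To check (c), choose for each $b\in S$ a nearest point $z_b$ of the set in
question. For $Y_K$, Lemma \ref{compete} gives an injection with
$$f(|m(b)-b|)\leq f(\dist(b,Y_K))+K.$$
If $K=0$ this says that $|m(b)-b|\leq\dist(b,Y_0)$. If $f=f_\gamma$ it bounds
$|m(b)-b|$ by $(\dist(b,Y_K)^\gamma+K)^{1/\gamma}$ when $\gamma>0$, and by
$e^K\dist(b,Y_K)$ when $\gamma=0$. Each of these implies (c).

For $Z$, take for each $z_b$ an injection which shows that it is $S$-free. These
injections involve finitely many points. So if the cost rule is $\pm\infty$, we
can replace it by a single $f_\gamma$ for which all of them remain minimal.
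Apply Lemma \ref{passage} and (\ref{make}) to each of these finite matchings.
This gives an $(S,z_b,0)$-witness for every $b\in S$. Lemma \ref{compete} then
gives an injection with $|m(b)-b|\leq\dist(b,Z)$.
\end{proof}

From here on $(R,B)$ is good. We write $Q_n=[-n,n]^d$. The next lemma is where
we apply the ergodic theorem.

\begin{lemma}\label{sublinear}
Let $A\subset R$ satisfy (a). Then either $A=\emptyset$ a.s., or a.s.
$$\lim_{|x|\to\infty}\frac{\dist(x,A)}{|x|}=0.$$
\end{lemma}

\begin{proof}
By (a), $A$ is a stationary ergodic point process of intensity at most
$\lambda_R$. If this intensity is zero then $A$ is a.s.\ empty. Suppose that it
is positive. Given $\epsilon>0$, cover the unit sphere by finitely many rational
boxes $Q$ of positive volume and diameter at most $\epsilon$. By (\ref{erg}),
for all large $t$ each box $tQ$ contains a point of $A$. Taking $t=|x|$ gives
$\dist(x,A)\leq\epsilon|x|$ for all large $|x|$.
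\end{proof}

Next we show that the second alternative is incompatible with finite energy.

\begin{lemma}\label{empty}
If $\lambda_R\leq\lambda_B$ then every anchor is a.s.\ empty.
\end{lemma}

\begin{proof}
Suppose that the anchor $A$ is not a.s.\ empty. Set
$\rho(x)=C(\dist(x,A)+1)$, with $C$ as in (c). By Lemma \ref{sublinear} we have
$\rho(x)=o(|x|)$ a.s. Let
$$U=\{r\in R:\ |r-b|>\rho(b)\mbox{ for every }b\in B\}$$
be the set of red points that are out of reach. It is a stationary ergodic point
process. Call its intensity $\lambda_U$.

First we show that $\lambda_U>0$. For large $L$, the event
$$E=\{R\cap D_1\neq\emptyset\}\cap
\{\rho(x)<|x|-1\mbox{ for all }|x|>L\}$$
has positive probability. Let $B'=B\setminus D_L$ and let $\rho'$ be the
function defined from $(R,B')$. By (b) we have $\rho'\leq\rho$. So on $E$, for
every $r\in R\cap D_1$ and $b\in B'$,
$$|r-b|\geq|b|-1>\rho(b)\geq\rho'(b).$$
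Thus $U(R,B')$ is nonempty with positive probability. By condition \ref{del} the
same is true of $U(R,B)$. Hence $\lambda_U>0$.

Now fix $\epsilon>0$. For large $n$ we have $\rho\leq\epsilon n$ on $Q_n$. Apply
(c) with $S=B\cap Q_n$. The resulting injection takes its values in
$Q_{(1+\epsilon)n}$, and it avoids $U$ by the definition of $U$. Therefore
$$\#(B\cap Q_n)\leq\#\big((R\setminus U)\cap Q_{(1+\epsilon)n}\big).$$
By (\ref{erg}) this gives $\lambda_B\leq(1+\epsilon)^d(\lambda_R-\lambda_U)$.
Letting $\epsilon\to0$ we get $\lambda_B<\lambda_R$, which is a contradiction.
\end{proof}

One more lemma is needed for the case $\lambda_R>\lambda_B$. For each finite
$S\subset B$ let $m_S:S\to R$ be an injection that is optimal for the cost rule
among all injections of $S$ into $R$. One exists, because a blue point never
needs to go beyond its $\#S$ nearest red points.

\begin{lemma}\label{exchange}
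For all $b\in S$ and $z\in Z$ we have $|m_S(b)-b|\leq|z-b|$.
\end{lemma}

\begin{proof}
Write $m=m_S$ and let $m'$ be an injection which shows that $z$ is $S$-free. We
will only compare injections of $S$ into the finite set
$m(S)\cup m'(S)\cup\{z\}$. So we may assume that the cost rule is a cost
function.

Put $r_0=z$. As long as $r_{i-1}\in m(S)$, put $b_i=m^{-1}(r_{i-1})$ and
$r_i=m'(b_i)$. Both maps are injective and $z\notin m'(S)$, so the $r_i$ are
distinct. The sequence therefore stops at some $r_k\notin m(S)$, where
$k\geq0$. Each initial segment is a path from $z$ for the matching $m'$. By
Lemma \ref{passage},
\begin{equation}\label{partial}
\sum_{i=1}^jc(r_i,b_i)\leq\sum_{i=1}^jc(r_{i-1},b_i)
\quad\mbox{for }0\leq j\leq k.
\end{equation}

If $b=b_i$ for some $i$ then let $j=i-1$. Otherwise let $j=k$. Change $m$ by
sending $b_i$ to $r_i$ for all $i\leq j$ and sending $b$ to $z$. In the first
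case this permutes $r_0,\dots,r_j$. In the second case the only new value is
$r_k$, which $m$ does not use. So the result is an injection, and the optimality
of $m$ gives
$$\sum_{i=1}^jc(r_{i-1},b_i)+c(m(b),b)\leq\sum_{i=1}^jc(r_i,b_i)+c(z,b).$$
Together with (\ref{partial}) this shows that $c(m(b),b)\leq c(z,b)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Suppose that $\lambda_R\leq\lambda_B$. If a minimal matching $M$ leaves a red
point $z$ unmatched, then it matches every blue point. For each finite
$S\subset B$ the set $S\cup M(S)\cup\{z\}$ is compatible with $M$, so $z$ is
$S$-free. Thus $z\in Z$. But $Z$ is a.s.\ empty by Lemmas \ref{anchors} and
\ref{empty}.

Now suppose that $\lambda_R>\lambda_B$. Let $Z_k$ be the set of red points $z$
that are $S$-free for $S=B\cap(z+Q_k)$. These sets decrease to $Z$. Every red
point outside $m_S(S)$ is $S$-free. Taking $S=B\cap Q_{n+k}$, we see that all
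but at most $\#S$ of the red points in $Q_n$ belong to $Z_k$. Take expectations
and let $n\to\infty$. This shows that $Z_k$ has intensity at least
$\lambda_R-\lambda_B$. By dominated convergence so does $Z$. Lemma
\ref{sublinear} now gives $\dist(x,Z)=o(|x|)$ a.s.

Let $S_n=B\cap Q_n$. By Lemma \ref{exchange}, for each $b$ the points
$m_{S_n}(b)$ lie in a finite set. So along a subsequence they are eventually
constant for every $b$. The limit is a matching $M$ of all the blue points with
$|M(b)-b|\leq\dist(b,Z)$.

For a given red point $r$, only finitely many $b$ satisfy
$|r-b|\leq\dist(b,Z)$. Hence if $r$ is unmatched in $M$, then it is eventually
unused by $m_{S_n}$ along the subsequence. It follows that any improvement of
$M$ on a compatible set would improve $m_{S_n}$ for some $n$. Thus $M$ is
minimal.

Choose $\epsilon>0$ with $(1+\epsilon)^d\lambda_B<\lambda_R$. For large $n$,
every matched red point in $Q_n$ has its partner in $Q_{(1+\epsilon)n}$. By
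(\ref{erg}) there are too few blue points in that box to match all the red
points in $Q_n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{liouville}]
Suppose that $M$ matches every blue point and that $\tau(z,\cdot)\geq-K$ for an
integer $K\geq0$. Then $z\in Y_K$ by (\ref{make}). By Lemmas \ref{anchors} and
\ref{empty}, the set $Y_0$ is a.s.\ empty. If $f=f_\gamma$ with
$0\leq\gamma<\infty$, then a.s.\ all of the sets $Y_0,Y_1,Y_2,\dots$ are empty.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{compact}]
Write $f=f_\gamma$. Pass to a subsequence along which each point $x$ does one of
three things. It eventually has a fixed partner, or it is eventually unmatched,
or it is eventually matched and $|M_n(x)|\to\infty$. Let $M$ consist of the
edges of the first kind. By Corollary \ref{poisson} it is enough to show that
$M$ is minimal.

First suppose that a red point $r$ and a blue point $b$ are both unmatched in
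$M$. If one of them is unmatched in $M_n$ for large $n$, then joining it to the
other improves $M_n$. Otherwise put $\delta=|r-b|$, $s=|r-M_n(r)|$ and
$t=|b-M_n(b)|$, so that $s,t\to\infty$. Joining $r$ to $b$ and $M_n(r)$ to
$M_n(b)$ lowers the cost by at least
$$f(s)+f(t)-f(s+t+\delta)-f(\delta).$$
This tends to $\infty$ if $0\leq\gamma<1$, and to $\delta^\gamma>0$ if
$\gamma<0$. In every case we contradict the minimality of $M_n$. So by symmetry
we may assume that $M$ matches every blue point.

Now suppose that $M$ can be improved on a compatible set. The improvement lowers
the cost by some $\eta>0$. It uses some unmatched red points $z_1,\dots,z_j$ and
releases the same number of matched red points $r_1,\dots,r_j$. For large $n$ we
can make the same change in $M_n$, provided that we hand the $M_n$-partner of
$z_i$, if there is one, to $r_i$. These partners tend to infinity, and
$f(t+a)-f(t)\to0$ as $t\to\infty$ for each fixed $a$. So the handovers cost
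$o(1)$ and the total cost falls by $\eta-o(1)$. This again contradicts the
minimality of $M_n$.

The last statement of the corollary follows by taking $R_n=R$ and $B_n=B$.
\end{proof}

\end{document}
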